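\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{property}{Property}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}

\title[The exact range of integral representations]{The Exact Range of Integral Representations for the Skewed Fractional Diffusion Advection Reaction Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the skewed fractional diffusion advection reaction equation of order $1+\mu$ with variable coefficients on an interval. Under a sign condition and a smallness condition, Y.~Li proved that the solution is a Riemann--Liouville integral of any order $t<1+\mu$ of a H\"older function with integrable endpoint singularities, and asked whether $t=1+\mu$ is allowed. We show that it is, and we determine all the admissible orders, for every classical solution and without either condition. The critical order is $t_*=1+\min\{\gamma_a,\gamma_b\}>1+\mu$, where $\gamma_a,\gamma_b$ are explicit. For $t\ge t_*$ we give a necessary and sufficient condition for the representation and count the linear constraints that it places on the source. Under Li's conditions, every nonzero nonnegative source violates it at $t=t_*$. For smooth data we describe the singular part of the solution to all orders.

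The proofs rest on a factorization of the two-sided Abel operator in weighted H\"older spaces, an index computation and a Hopf lemma.
\end{abstract}

\maketitle

\section{Main results}

Let $\Omega=(a,b)$, $d(x)=\min\{x-a,b-x\}$ and $\sigma\ge0$. Assuming
\begin{equation}\label{cond}
\begin{cases}
0<\alpha,\beta<1,\quad \alpha+\beta=1,\quad 0<\mu<1,\\
k\in C(\Ob)\cap C^1(\Omega),\quad k>0\text{ on }\Ob,\quad k'\in H^*_\sigma,\\
p\in\Lambda^{\sigma+}_{(-\mu)+},\quad q\in\Lambda^{\sigma+}_{(-1-\mu)+},
\end{cases}
\end{equation}
we study the problem
\begin{equation}\label{prob}
\begin{cases}
Lu:=-D(k\,\cI Du)+p\,Du+qu=f\quad\text{in }\Omega,\\
u(a)=u(b)=0,\\
\cI:=\alpha\,{_aD_x^{-(1-\mu)}}+\beta\,{_xD_b^{-(1-\mu)}}.
\end{cases}
\end{equation}
The spaces are defined in Section \ref{sec:notation}. The class $H^*=H^*_0$ consists of the H\"older functions with integrable power singularities at the endpoints, and $H^*_\sigma$ is its analogue with smoothness greater than $\sigma$. Conditions \eqref{cond} hold whenever $k>0$ and $k',p,q\in C^{\sigma+\eps}(\Ob)$ for some $\eps>0$. They also allow $p$ and $q$ to grow like $d^{-\mu+\eps}$ and $d^{-1-\mu+\eps}$.

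Following \cite{Li}, a \emph{true solution} is a function $u\in AC(\Ob)$ with $Du\in C(\Omega)$ and $\cI Du\in C^1(\Omega)$ that satisfies \eqref{prob} at every point. We call $u$ \emph{representable of order $t>0$} if
\[
u={_aD_x^{-t}}J\quad\text{for some }J\in H^*.
\]
This property passes from $t$ to all smaller orders. Define $\gamma_a,\gamma_b\in(\mu,1)$ and $t_*$ by
\begin{equation}\label{gamma}
\gamma_a+\gamma_b=1+\mu,\qquad \alpha\sin(\pi\gamma_b)=\beta\sin(\pi\gamma_a),\qquad t_*=1+\min\{\gamma_a,\gamma_b\}.
\end{equation}
Then $1+\mu<t_*\le(3+\mu)/2$.

\begin{theorem}\label{T1}
Assume \eqref{cond}, let $t=1+\mu+\sigma$ and $f\in H^*_\sigma$, and let $u$ be any true solution of \eqref{prob}. The following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is representable of order $t$;
\item[(ii)] $u={_aD_x^{-t}}J$ for some $J\in L^1(\Omega)$;
\item[(iii)] $u=o(d^{\,t-1})$ at both endpoints.
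\end{enumerate}
If they fail, then at some endpoint $e$ we have $u(x)\sim c|x-e|^{\gamma_e+n}$, with $c\ne0$, $n\in\N_0$ and $\gamma_e+n\le t-1$. In particular, (i) always holds when $t<t_*$, and so it always holds for $t=1+\mu$. The same statements are true with ${_xD_b^{-t}}$ in place of ${_aD_x^{-t}}$.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{cond}, let $t=1+\mu+\sigma$, and suppose that $u=0$ is the only true solution for $f=0$. Then \eqref{prob} has exactly one true solution for each $f\in H^*$. The sources $f\in H^*_\sigma$ whose solution is representable of order $t$ form a subspace of $H^*_\sigma$ of codimension exactly
\[
N(t)=\lfloor t-\gamma_a\rfloor+\lfloor t-\gamma_b\rfloor .
\]
The smooth ones among them have the same codimension in $C^\infty(\Ob)$.
\end{theorem}

The main theorem of \cite{Li} assumes the first line of \eqref{cond} together with
\begin{equation}\label{Li}
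\begin{cases}
k,p,q\in C^1(\Ob),\quad k',p'\text{ H\"older continuous on }\Ob,\quad k>0\text{ on }\Ob,\\
\frac qk-\frac12\big(\frac pk\big)'\ge0,\qquad (b-a)\big\|\frac{k'}k\big\|_{L^\infty}<\frac\pi4(1-\mu^2)\tan\frac{\pi\mu}2 .
\end{cases}
\end{equation}
These hypotheses imply \eqref{cond} with $\sigma=0$. Under them we obtain the following sharp form of that theorem.

\begin{theorem}\label{T3}
Assume the first line of \eqref{cond}, and \eqref{Li}.
\begin{enumerate}
\item For each $f\in H^*$ there is exactly one true solution, and it is representable of order $1+\mu$. In fact $L$ is a bijection from $\{u\in{_aD_x^{-(1+\mu)}}H^*:u(b)=0\}$ onto $H^*$.
\item If $f\in H^*$, $f\ge0$ and $f\not\equiv0$, then $u\ge c(x-a)^{\gamma_a}(b-x)^{\gamma_b}$ with $c>0$, and $u\notin{_aD_x^{-t_*}}L^1(\Omega)$.
\item Let $t\ge1+\mu$. The solution is representable of order $t$ for every $f\in C^\infty(\Ob)$ if and only if
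\[
t<t_*\quad\text{and}\quad k'\in H^*_{t-1-\mu}.
\]
In that case it is so for every $f\in H^*_{t-1-\mu}$.
\end{enumerate}
\end{theorem}

For smooth data the representation holds to every order once finitely many explicit terms are removed. Fix $\chi_a,\chi_b\in C^\infty(\Ob)$ such that $\chi_e$ equals $1$ near $e$ and $0$ near the other endpoint.

\begin{theorem}\label{T4}
Assume the first line of \eqref{cond}, and let $k,p,q,f\in C^\infty(\Ob)$ with $k>0$. For every true solution $u$ and every $t>1$,
\[
u(x)=\sum_{e\in\{a,b\}}\chi_e(x)\sum_{c}|x-e|^{c}\,Q_{e,c}(\log|x-e|)+{_aD_x^{-t}}J,\qquad J\in H^*.
\]
Here $c$ runs over the numbers $\gamma_e+j\mu+n\le t-1$ with $j,n\in\N_0$, and the $Q_{e,c}$ are polynomials. They are constants if $\mu$ is irrational.
\end{theorem}

The examples in Section \ref{sec:ex} show that several hypotheses cannot be dropped. Corollary \ref{C1} describes the derivatives of $u$ at the endpoints, and Corollary \ref{C2} lists the possible sets of admissible orders.

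\section{Introduction}

Solutions of the fractional diffusion advection reaction equation are in general singular at the endpoints, even when the data are smooth. A basic task is to measure how much regularity survives.

For constant $k$, Ervin and Roop \cite{ER} constructed weak solutions, and Ervin, Heuer and Roop \cite{EHR} found the exponents \eqref{gamma} by means of Jacobi polynomials. Hao and Zhang \cite{HZ} and Ervin \cite{E} proved regularity in weighted Sobolev spaces in the presence of advection and reaction. A variable $k$ can destroy coercivity \cite{WY}. Zheng, Ervin and Wang \cite{ZEW} obtained well-posedness and weighted Sobolev regularity for variable $k$ when $p$ and $q$ are small.

The closest work to ours is that of Li \cite{Li}. Under \eqref{Li}, he showed that there is a unique true solution in the Sobolev space $\widehat H_0^{(1+\mu)/2}(\Omega)$ and that it is representable of every order $t<1+\mu$. He showed, by making $\beta/\alpha$ small, that no order above $1+\mu$ works for all $\alpha$, and he closed the paper by asking about $t=1+\mu$. Theorem \ref{T3}(1) answers this question. Theorems \ref{T1}--\ref{T3} replace the uniform bound $1+\mu$ by the exact bound for each operator and cover all larger orders. They do not assume that the solution belongs to a Sobolev space. Decompositions of the solution into a regular and a singular part are studied in \cite{Li2,LG}. We have not had access to the full text of these two papers; to our knowledge, they do not determine the admissible orders.

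Several ideas used here have counterparts in the theory of nonlocal operators. The dependence of the index on the smoothness of the solution space goes back to Vishik and Eskin \cite{Esk}; see also Grubb \cite{Gr}. For nonsymmetric stable operators without lower-order terms, the leading boundary term was obtained by Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV}. For a Hopf lemma for stable operators, see Grube \cite{Grube}. Expansions with exponents of the type in Theorem \ref{T4} were found by Kukuljan \cite{Ku} for the fractional Laplacian of irrational order with drift. Reducing a two-sided Abel operator to one-sided ones is classical; see \cite[\S30]{SKM}.

Our results concern regularity. We do not enlarge the constant in \eqref{Li} that guarantees uniqueness, although we show that this restriction cannot simply be deleted.

\section{Strategy of the proof}

We regard $v=\cI Du$ as a second unknown, so that \eqref{prob} becomes the pair
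\begin{equation}\label{pair}
D(kv)=p\,Du+qu-f,\qquad \cI Du=v .
\end{equation}

1. The first equation gains one derivative. Solving the second loses $1-\mu$ derivatives and creates terms of the form $(x-a)^{\gamma_a}(b-x)^{\gamma_b}\times$polynomial in $u$. We prove this in H\"older spaces in which smoothness and boundary decay are independent parameters, with no upper limit on either.

2. We pass repeatedly through \eqref{pair}. At each endpoint, the process either reaches the decay permitted by the data or stops at one of the new terms. Counting these terms gives the index of $L$.

3. Under \eqref{Li} the operator has a maximum principle. A barrier then shows that the first of these terms is present for every nonzero $f\ge0$.

\section{Organization of the work}

\begin{itemize}
\item Sections \ref{sec:notation} and \ref{sec:pre} fix the notation and collect standard facts.
\item Section \ref{sec:abel} inverts $\cI$ in weighted H\"older spaces.
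\item Section \ref{sec:raise} raises the regularity of true solutions and computes the index.
\item Section \ref{sec:hopf} proves the Hopf lemma.
\item Section \ref{sec:proofs} proves the four theorems and gives the examples.
\item Section \ref{sec:app} contains two corollaries.
\end{itemize}

\section{Convention and notation}\label{sec:notation}

\noindent Convention
\begin{itemize}
\item The substitution $x=a+(b-a)y$ turns \eqref{prob} into a problem of the same form on $(0,1)$, with data $k$, $(b-a)^\mu p$, $(b-a)^{1+\mu}q$ and $(b-a)^{1+\mu}f$. It preserves \eqref{cond} and \eqref{Li}. From now on $a=0$ and $b=1$.
\item Functions are real-valued. They are extended by zero when they appear in a convolution.
\item A weight is a pair $\delta=(\delta_a,\delta_b)$. A number $\delta$ stands for $(\delta,\delta)$, and inequalities between weights are componentwise.
\end{itemize}

\noindent Notation
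\begin{itemize}
\item $\nu=1-\mu$, $\nu_a=1-\gamma_a$ and $\nu_b=1-\gamma_b$. Thus $\nu_a+\nu_b=\nu$ and $\alpha/\beta=\sin(\pi\nu_a)/\sin(\pi\nu_b)$. The last quotient increases from $0$ to $\infty$ as $\nu_a$ runs over $(0,\nu)$, so \eqref{gamma} has exactly one solution.
\item A number is \emph{generic} if it lies outside the countable group $\Z+\nu_a\Z+\nu_b\Z$. A weight is generic if both components are.
\item $\omega=x^{\gamma_a}(1-x)^{\gamma_b}$ and $w=x^{-\nu_a}(1-x)^{-\nu_b}$. The space of polynomials is $\cP$.
\item For $\lambda>0$,
\[
I_+^\lambda\varphi={_0D_x^{-\lambda}}\varphi=\frac1{\Gamma(\lambda)}\int_0^x(x-y)^{\lambda-1}\varphi(y)\,dy,
\]
and $I_-^\lambda={_xD_1^{-\lambda}}$ is its mirror image under $x\mapsto1-x$. For $-1<\lambda<0$ we put $I_\pm^\lambda=\pm DI_\pm^{1+\lambda}$.
\item $\cI\varphi=K*\varphi$ on $\Omega$, where $K(z)=\alpha z^{-\mu}/\Gamma(\nu)$ for $z>0$ and $K(z)=\beta|z|^{-\mu}/\Gamma(\nu)$ for $z<0$.
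\item For $0\le\sigma<1$, $H^*_\sigma$ consists of the functions $g(x)x^{\eps_1-1}(1-x)^{\eps_2-1}$, where $\eps_1,\eps_2>0$, $g(0)=g(1)=0$, and $g$ is H\"older continuous on $[0,1]$ with an exponent greater than $\sigma$. These are the classes of \cite{SKM,Li}, and $H^*=H^*_0$. For $\sigma\ge1$ we put $H^*_\sigma=\{f:D^{\lfloor\sigma\rfloor}f\in H^*_{\sigma-\lfloor\sigma\rfloor}\}$.
\item For $s>0$, $C^s$ is the usual H\"older space. The space $\Lambda^s_\delta$ consists of the functions on $\Omega$ with finite norm
\[
\sup_{0<r\le1/4}\Big(r^{-\delta_a}\|\varphi(r\,\cdot)\|_{C^s[1,3]}+r^{-\delta_b}\|\varphi(1-r\,\cdot)\|_{C^s[1,3]}\Big).
\]
\item $\Lambda^{s+}_{\delta+}=\bigcup_{\eps>0}\Lambda^{s+\eps}_{\delta+\eps}$ for $s\ge0$, and $X^t=\Lambda^{t+}_{(t-1)+}$.
\end{itemize}

\section{Prerequisite knowledge}\label{sec:pre}

\begin{property}[{\cite[\S\S2, 3.1]{SKM}}]\label{P:RL}
The integrals $I_\pm^\lambda$, $\lambda>0$, are bounded and injective on $L^1(\Omega)$ and form semigroups. For $c>-1$ and $\lambda>-1$,
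\[
I_+^\lambda x^c=\frac{\Gamma(c+1)}{\Gamma(c+1+\lambda)}x^{c+\lambda}.
\]
If $0<\lambda<1$, $s>0$, $s+\lambda\notin\Z$, and $\varphi\in C^s(\R)$ is supported in $[0,4]$, then the left and right integrals of order $\lambda$ of $\varphi$ have $C^{s+\lambda}[0,4]$ norm at most $C\|\varphi\|_{C^s}$.
\end{property}

\begin{property}\label{P:sp}
The spaces $\Lambda^s_\delta$ are Banach spaces with the following properties.
\begin{enumerate}
\item $\Lambda^s_\delta\Lambda^s_\eta\subset\Lambda^s_{\delta+\eta}$, $\ x^c(1-x)^{c'}\in\Lambda^s_{(c,c')}$ and $C^s(\Ob)\subset\Lambda^s_0$.
\item $\Lambda^s_\delta\subset\Lambda^{s'}_{\delta'}$ for $s'\le s$ and $\delta'\le\delta$. If all these inequalities are strict, the embedding is compact, and each element of $\Lambda^s_\delta$ is a limit in $\Lambda^{s'}_{\delta'}$ of functions in $C_0^\infty(\Omega)$.
\item $C^\infty(\Ob)\subset\Lambda^s_\delta+\cP$. The spaces $\Lambda^s_\delta+\cP$, $\Lambda^s_\delta+w\cP$ and $\Lambda^s_\delta+\omega\cP$ are finite-dimensional extensions of $\Lambda^s_\delta$, hence Banach spaces.
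\item $D\Lambda^{s+1}_{\delta+1}\subset\Lambda^s_\delta$. If $\delta_a,\delta_b\ne-1$, the primitives of $\varphi\in\Lambda^s_\delta$ lie in $\Lambda^{s+1}_{\delta+1}+\cP$. If $\delta>-1$, a primitive that vanishes at both endpoints lies in $\Lambda^{s+1}_{\delta+1}$.
\item Let $S\ge s$, $\eta>0$, $\eta\ge\delta$ and $g\in\Lambda^S_\eta+\cP$. Then multiplication by $g$ preserves $\Lambda^s_\delta+\cP$. If $g$ has no zero in $\Ob$, then $1/g\in\Lambda^S_\eta+\cP$.
\item $H^*_\sigma=\Lambda^{\sigma+}_{(\sigma-1)+}+\cP$ for every $\sigma\ge0$. For $\sigma<1$ the summand $\cP$ is redundant.
\end{enumerate}
\end{property}

\begin{proof}
Part (1) is the product rule. Part (2) follows from the Arzel\`a--Ascoli theorem, and from cutting off near the endpoints and mollifying. For (3), use Hermite interpolation at $0$ and $1$. For (4), integrate from the endpoint $e$ if $\delta_e>-1$ and from $1/2$ otherwise.

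The first claim of (5) follows from (1). For the second, write $g=g_0+g_1$ with $g_0\in C^\infty(\Ob)$ free of zeros and $g_1\in\Lambda^S_\eta$. Then $1/g=1/g_0-g_1/(g_0g)$, and $1/g\in\Lambda^S_0$.

For $0<\lambda<1$, the space $\Lambda^\lambda_\lambda$ is the set of functions in $C^\lambda(\Ob)$ that vanish at both endpoints. Together with (1) this gives (6) for $\sigma<1$. The case $\sigma\ge1$ follows from (4).
\end{proof}

From \cite{Li} we use only the following uniqueness statement. Here $\widehat H_0^s(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $H^s(\R)$.

\begin{property}[{\cite[Theorem 1.1]{Li}}]\label{P:Li}
Under the first line of \eqref{cond}, and \eqref{Li}, the only true solution of $Lu=0$ in $\widehat H_0^{(1+\mu)/2}(\Omega)$ is $u=0$.
\end{property}

\section{Generalized Abel equations in weighted H\"older spaces}\label{sec:abel}

Let $\cS$ be the set of functions in $C^\infty(\Ob)$ that vanish near $0$.

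\begin{lemma}\label{L:one}
Let $0<|\lambda|<1$, $s>0$, $s+\lambda>0$ and $\delta>-1$. Suppose that $s+\lambda$ and $\delta_b+\lambda$ are not integers. Then
\[
I_+^\lambda\Lambda^s_\delta\subset\Lambda^{s+\lambda}_{\delta+\lambda}+\cS .
\]
If in addition $\lambda<0$ and $\delta+\lambda>-1$, then $I_+^{-\lambda}I_+^\lambda\varphi=\varphi$ for $\varphi\in\Lambda^s_\delta$. The mirror statements hold for $I_-^\lambda$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Lambda^s_\delta$, and first let $0<\lambda<1$. Fix $\zeta\in C_0^\infty(1/4,7/2)$ with $\zeta=1$ on $[1/2,13/4]$. Put $\zeta_r=\zeta(\cdot/r)$ for $0<r\le1/4$.

1. Let $x\in[r,3r]$. By scaling and Property \ref{P:RL}, the function $(I_+^\lambda(\zeta_r\varphi))(r\,\cdot)$ has $C^{s+\lambda}[1,3]$ norm at most $Cr^{\delta_a+\lambda}$. The function $I_+^\lambda((1-\zeta_r)\varphi)(x)$ involves only $y<r/2$, so its $m$-th derivative is bounded by
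\[
C_mr^{\lambda-1-m}\int_0^{r/2}y^{\delta_a}dy\le C_mr^{\delta_a+\lambda-m}.
\]
This is the required estimate at $0$.

2. At the other endpoint put $\psi(y)=\varphi(1-y)$ and
\[
F(z)=\Gamma(\lambda)(I_+^\lambda\varphi)(1-z)=\int_z^1(y-z)^{\lambda-1}\psi(y)\,dy .
\]
Let $M$ be the least nonnegative integer greater than $\delta_b+\lambda$. Let $T(z,y)=\sum_{j<M}b_jz^jy^{\lambda-1-j}$ be the Taylor polynomial of $z\mapsto(y-z)^{\lambda-1}$. Each $j$ in this sum is less than $\delta_b+\lambda$, so $P(z)=\int_0^1T(z,y)\psi(y)\,dy$ is a well-defined polynomial. Put $\xi_r=(1-\zeta_r)\mathbf 1_{\{y>3r\}}$. For $z\in[r,3r]$,
\[
F(z)-P(z)=\int_z^1(y-z)^{\lambda-1}\zeta_r\psi\,dy+\int_0^1\big[(y-z)^{\lambda-1}-T\big]\xi_r\psi\,dy-\int_0^1T\,(1-\xi_r)\psi\,dy .
\]
The first term is estimated by scaling, as in Step 1. In the second we have $y\ge13r/4$, so the $m$-th $z$-derivative of the bracket is at most $C_mr^{M-m}y^{\lambda-1-M}$. The $m$-th derivative of this term is therefore $O(r^{\delta_b+\lambda-m})$. The third term is a polynomial whose $j$-th coefficient is $O(r^{\delta_b+\lambda-j})$.

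Hence $\|(F-P)(r\,\cdot)\|_{C^{s+\lambda}[1,3]}\le Cr^{\delta_b+\lambda}$. Cutting off $P(1-x)$ near $x=0$ gives the element of $\cS$.

3. For $\lambda<0$, apply the above to $G=I_+^{1+\lambda}\varphi$ and differentiate. If $\delta+\lambda>-1$, then $DG\in L^1$ and $G(0)=0$. Thus $I_+^{1+\lambda}(\varphi-I_+^{-\lambda}DG)=0$, and so $\varphi=I_+^{-\lambda}DG$.
\end{proof}

In particular $I_+^\lambda H^*\subset H^*$ for $\lambda>0$, which is why representability passes to smaller orders.

\begin{lemma}\label{L:rep}
Let $t>1$.
\begin{enumerate}
\item $X^t\subset I_+^tH^*$. If $t<2$, then $X^t=\{u\in I_+^tH^*:u(1)=0\}$.
\item If $u\in I_+^tL^1$, then at each endpoint $u$ is the sum of a polynomial and a term $o(d^{\,t-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $t=n+\lambda$ with $n\in\N$ and $0\le\lambda<1$. Let $u\in\Lambda^{t+\eps}_{t-1+\eps}$ with $\eps$ small. The derivatives of $u$ of order less than $n$ vanish at $0$, so $u=I_+^nD^nu$. Moreover $D^nu\in\Lambda^{\lambda+\eps}_{\lambda-1+\eps}$. If $\lambda=0$, then $D^nu\in H^*$. Otherwise Lemma \ref{L:one} gives $D^nu=I_+^\lambda J$ with $J\in\Lambda^\eps_{-1+\eps}+\cS\subset H^*$.

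Conversely, let $t<2$, $J\in H^*$, $u=I_+^tJ$ and $u(1)=0$. For small $\eps$ we have $Du\in\Lambda^{t-1+\eps}_{t-2+\eps}+\cS=\Lambda^{t-1+\eps}_{t-2+\eps}$. Hence $u\in X^t$ by Property \ref{P:sp}(4).

2. Let $u=I_+^tJ$ with $J\in L^1$. At $0$ we have $|u(x)|\le Cx^{t-1}\int_0^x|J|$. At $1$, write $t-1=m+\theta$ with $m\in\N_0$ and $0\le\theta<1$. Then $D^mu=I_+^{1+\theta}J$, and
\[
\frac{D^mu(1)-D^mu(x)}{(1-x)^\theta}=\frac1{\Gamma(1+\theta)}\int_0^1\frac{(1-y)^\theta-(x-y)^\theta\mathbf 1_{\{y<x\}}}{(1-x)^\theta}J(y)\,dy .
\]
The fraction in the integral lies in $[0,1]$ and tends to $0$ as $x\to1$ for each $y<1$. Dominated convergence and Taylor's formula finish the proof.
\end{proof}

\begin{lemma}\label{L:abel}
\begin{enumerate}
\item $\cI$ is injective on $L^1(\Omega)$. It maps $w\cP$ onto $\cP$, and $\cI(wP)$ has the same degree as $P$.
\item If $s>0$ and $\delta>-1$ are generic, then $\cI$ is an isomorphism from $\Lambda^s_\delta+w\cP$ onto $\Lambda^{s+\nu}_{\delta+\nu}+\cP$.
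\item Let $s>1$ and $\delta>0$ be generic. Then $D$ maps $\Lambda^s_\delta+\omega\cP$ bijectively onto the functions of mean zero in $\Lambda^{s-1}_{\delta-1}+w\cP$. Consequently, if $u\in AC(\Ob)$ and $u(0)=u(1)=0$, then
\[
\cI Du\in\Lambda^{s-\mu}_{\delta-\mu}+\cP\quad\Longrightarrow\quad u\in\Lambda^s_\delta+\omega\cP .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. We claim that on $L^1(\Omega)$
\begin{equation}\label{factor}
\cI=c_0\,x^{\nu_b}\,I_+^{\nu_a}\,x^{-\nu}\,I_-^{\nu_b}\,x^{\nu_a},\qquad c_0=\frac{\sin\pi\nu}{\sin\pi\nu_a+\sin\pi\nu_b},
\end{equation}
where the powers of $x$ act by multiplication. By Tonelli's theorem, the product on the right, without $c_0$, has the kernel
\[
\frac{x^{\nu_b}y^{\nu_a}}{\Gamma(\nu_a)\Gamma(\nu_b)}\int_0^{\min\{x,y\}}(x-z)^{\nu_a-1}(y-z)^{\nu_b-1}z^{-\nu}dz .
\]
For $y<x$ and $A,B>0$, Euler's integral and the identity ${_2F_1}(A+B,A;A+B;\tau)=(1-\tau)^{-A}$ give
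\[
\int_0^yz^{A-1}(y-z)^{B-1}(x-z)^{-A-B}dz=\frac{\Gamma(A)\Gamma(B)}{\Gamma(A+B)}\,y^{A+B-1}x^{-B}(x-y)^{-A}.
\]
With $A=1-\nu$ and $B=\nu_b$, the kernel for $y<x$ becomes
\[
\frac{\sin\pi\nu_a}{\sin\pi\nu}\,\frac{(x-y)^{\nu-1}}{\Gamma(\nu)}.
\]
For $x<y$ the same computation applies with $\nu_a$ and $\nu_b$ exchanged. This proves \eqref{factor}.

The operator $x^{-\nu}I_-^{\nu_b}x^{\nu_a}$ preserves $L^1$, because $\int_0^yx^{-\nu}(y-x)^{\nu_b-1}dx=Cy^{-\nu_a}$. Hence $\cI$ is injective by Property \ref{P:RL}.

2. Define
\begin{equation}\label{R}
R=c_0^{-1}\,x^{-\nu_a}\,I_-^{-\nu_b}\,x^{\nu}\,I_+^{-\nu_a}\,x^{-\nu_b}.
\end{equation}
The operator $x^\nu I_+^{-\nu_a}x^{-\nu_b}$ multiplies $x^n$ by a nonzero constant. The operator $I_-^{-\nu_b}$ sends $(1-x)^n$ to a nonzero multiple of $(1-x)^{n-\nu_b}$. Each of these steps is undone by the corresponding factor in \eqref{factor}. Thus $R$ maps $\cP$ onto $w\cP$, preserves degrees, and satisfies $\cI R=\mathrm{id}$ on $\cP$. This proves (1).

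3. By Lemma \ref{L:one} and (1), $\cI$ maps $\Lambda^s_\delta+w\cP$ into $\Lambda^{s+\nu}_{\delta+\nu}+\cP$. Conversely, let $g\in\Lambda^{s+\nu}_{\delta+\nu}$. Lemma \ref{L:one} and Property \ref{P:sp} give in turn
\begin{align*}
g_1=x^{-\nu_b}g&\in\Lambda^{s+\nu}_{(\delta_a+\nu_a,\ \delta_b+\nu)},\\
g_2=I_+^{-\nu_a}g_1&\in\Lambda^{s+\nu_b}_{(\delta_a,\ \delta_b+\nu_b)}+\cS,\\
g_3=x^\nu g_2&\in\Lambda^{s+\nu_b}_{(\delta_a+\nu,\ \delta_b+\nu_b)}+\cP,\\
g_4=I_-^{-\nu_b}g_3&\in\Lambda^{s}_{(\delta_a+\nu_a,\ \delta_b)}+(1-x)^{-\nu_b}\cP .
\end{align*}
In the last line, the smooth function vanishing near $1$ that comes from Lemma \ref{L:one} was written as $(1-x)^{-\nu_b}$ times an element of $C^\infty(\Ob)$ and absorbed by Property \ref{P:sp}(3).

Therefore $Rg=c_0^{-1}x^{-\nu_a}g_4\in\Lambda^s_\delta+w\cP$. Lemma \ref{L:one} and Step 2 also give $I_+^{\nu_a}g_2=g_1$ and $I_-^{\nu_b}g_4=g_3$, so $\cI Rg=g$. Both spaces embed continuously in $L^1$, so $\cI$ is bounded by the closed graph theorem. This proves (2).

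4. Clearly $D(\omega\cP)\subset w\cP$. Suppose that $u$ vanishes at both endpoints and $Du=\varphi+wP$, with $\varphi\in\Lambda^{s-1}_{\delta-1}$ and $P\in\cP$. Near an endpoint $e$, the function $u-\int_e^x\varphi$ is $|x-e|^{\gamma_e}$ times a smooth function. Hence $u\in\Lambda^s_\delta+\omega C^\infty(\Ob)=\Lambda^s_\delta+\omega\cP$. The final implication in (3) follows from (2) and the injectivity of $\cI$ on $L^1$.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{T4}.

\begin{lemma}\label{L:log}
Let $c>0$ and $m\in\N_0$. The equation $\cI\varphi=x^c\log^mx$ has a solution $\varphi\in L^1(\Omega)\cap C^\infty(\Omega)$ with
\[
\varphi=x^{c-\nu}Q(\log x)+x^{-\nu_a}h_0\ \text{ near }0,\qquad \varphi=(1-x)^{-\nu_b}h_1\ \text{ near }1 .
\]
Here $h_0,h_1$ are smooth up to the endpoints and $Q$ is a polynomial. If $c+\gamma_b\notin\Z$, then $\deg Q\le m$.
\end{lemma}

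\begin{proof}
1. Apply \eqref{R}. Differentiating the power formula of Property \ref{P:RL} with respect to $c$, we see that $x^\nu I_+^{-\nu_a}x^{-\nu_b}$ sends $x^c\log^mx$ to $x^cQ_0(\log x)$ with $\deg Q_0\le m$. Hence $\varphi=R(x^c\log^mx)$ is a constant multiple of $x^{-\nu_a}DF$, where
\[
F(x)=\int_x^1(y-x)^{-\nu_b}y^cQ_0(\log y)\,dy=x^{c+\gamma_b}\int_1^{1/x}(z-1)^{-\nu_b}z^cQ_0(\log xz)\,dz .
\]
The first formula shows that $F$ is smooth in $\Omega$ and equals $(1-x)^{\gamma_b}$ times a smooth function near $1$.

2. Let $x<1/2$ and split the last integral at $z=2$. The part over $(1,2)$ is a polynomial in $\log x$ of degree at most $m$. For $z>2$, expand $(z-1)^{-\nu_b}=\sum_{l\ge0}b_lz^{-\nu_b-l}$, where $0<b_l\le1$.

Put $\kappa_l=c+\gamma_b-l$. A primitive in $z$ of $z^{\kappa_l-1}Q_0(\log xz)$ is $z^{\kappa_l}P_l(\log xz)$, where the polynomial $P_l$ solves $\kappa_lP_l+P_l'=Q_0$. The $P_l$ have uniformly bounded coefficients, and $\deg P_l\le m$ unless $\kappa_l=0$. The part of $F$ coming from $z>2$ is therefore
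\[
\sum_lb_lP_l(0)x^l-x^{c+\gamma_b}\sum_lb_l2^{\kappa_l}P_l(\log2x).
\]
The first sum is analytic near $0$ and the second is a polynomial in $\log x$. This gives the stated form of $\varphi$. Finally, $F$ is absolutely continuous with $F(1)=0$, so $\cI\varphi=x^c\log^mx$ by \eqref{factor} and the argument in Step 3 of Lemma \ref{L:one}.
\end{proof}

\section{Raising the regularity}\label{sec:raise}

Throughout this section \eqref{cond} holds and $t=1+\mu+\sigma$. The first lemma starts from the definition of a true solution, which gives no pointwise control of $Du$ near the endpoints.

\begin{lemma}\label{L:start}
If $u$ is a true solution with $f\in H^*$, then $u\in\Lambda^s_\delta$ for some generic $s\in(1,1+\mu)$ and $\delta\in(0,\mu)$.
\end{lemma}

\begin{proof}
1. We first prove a local estimate. If $\varphi\in L^1(\Omega)\cap C(\Omega)$, $\cI\varphi\in C^1(\Omega)$ and $0<r<d(x)$, then
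\begin{equation}\label{local}
|\varphi(x)|\le C\Big(r^\mu\sup_{|y-x|\le r}|D\cI\varphi(y)|+r^{-1}\|\varphi\|_{L^1}\Big).
\end{equation}
The operator $\varphi\mapsto D(K*\varphi)$ has the Fourier symbol $m(\xi)=\alpha(i\xi)^\mu-\beta(-i\xi)^\mu$, and $|\operatorname{Im}m(\xi)|=|\xi|^\mu\sin(\pi\mu/2)$. Thus $1/m$ is homogeneous of degree $-\mu$. It is the Fourier transform of a function $E$ that equals a constant multiple of $|z|^{\mu-1}$ on each half-line.

Take $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near $0$. The function $\widehat{\zeta E}$ is bounded. The difference $\widehat{\zeta E}-1/m$ decays rapidly at infinity, since all derivatives of positive order of $(1-\zeta)E$ are integrable. Hence $1-m\widehat{\zeta E}$ is integrable, and it is the Fourier transform of a bounded continuous function $\rho$. In the sense of distributions,
\[
\varphi=(\zeta E)*D(K*\varphi)+\rho*\varphi .
\]
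Apply this identity to $\varphi(x+r\,\cdot)$. Both sides are continuous near the origin, and evaluating there gives \eqref{local}.

2. Choose $\eps\in(0,\mu)$ such that
\[
|p|\le Cd^{-\mu+\eps},\qquad |q|\le Cd^{-1-\mu+\eps},\qquad |k'|+|f|\le Cd^{-1+\eps}.
\]
Let $v=\cI Du$ and integrate the first equation in \eqref{pair} from $1/2$. Since $u$ is bounded and $Du\in L^1$, we get $|v|\le Cd^{-\mu+\eps}$. The same equation then gives
\begin{equation}\label{Dv}
|Dv|\le Cd^{-\mu+\eps}|Du|+Cd^{-1-\mu+\eps}.
\end{equation}

3. For small $\eta>0$ put $d_\eta=d-\eta$ and $M_\eta=\sup_{d>\eta}d_\eta|Du|$. This number is finite because $Du\in C(\Omega)$. Let $d(x)>\eta$ and $r=\theta d_\eta(x)$, with $0<\theta\le1/2$. For $|y-x|\le r$ we have $d(y)\ge d_\eta(y)\ge d_\eta(x)/2$, so \eqref{Dv} gives
\[
|Dv(y)|\le Cd_\eta(x)^{-1-\mu}(M_\eta+1).
\]
By \eqref{local},
\[
M_\eta\le C\theta^\mu(M_\eta+1)+C\theta^{-1}\|Du\|_{L^1},
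\]
with $C$ independent of $\eta$ and $\theta$. Fix $\theta$ with $C\theta^\mu\le1/2$ and let $\eta\to0$. We obtain $|Du|\le C/d$.

Now \eqref{Dv} gives $v\in\Lambda^1_{-\mu+\eps}$. By Lemma \ref{L:abel}(3), $u\in\Lambda^s_\delta+\omega\cP$ for all generic $s\in(1,1+\mu)$ and $\delta\in(0,\eps)$. Since $\delta<\gamma_a,\gamma_b$, this space equals $\Lambda^s_\delta$.
\end{proof}

Call $\eps\in(0,\mu/2)$ \emph{admissible} if $t+\eps$ is generic, the interval $(t-1,t-1+\eps]$ contains no number $\gamma_e+n$ with $n\in\N_0$, and
\[
k\in\Lambda^{\sigma+1+2\eps}_{\sigma+2\eps}+\cP,\qquad p\in\Lambda^{\sigma+2\eps}_{-\mu+2\eps},\qquad q\in\Lambda^{\sigma+2\eps}_{-1-\mu+2\eps}.
\]
All sufficiently small $\eps$ outside a countable set are admissible. For such $\eps$ put
\[
X_\eps=\Lambda^{t+\eps}_{t-1+\eps},\qquad Y_\eps=\Lambda^{\sigma+\eps}_{\sigma-1+\eps}+\cP .
\]
As $\eps$ decreases to $0$, these spaces increase to $X^t$ and $H^*_\sigma$.

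\begin{lemma}\label{L:dich}
Let $\eps$ be admissible, and let $u$ be a true solution with $f\in Y_\eps$. At each endpoint $e$, exactly one of the following holds:
\begin{enumerate}
\item[(a)] $|u|+d|Du|=O(d^{\,t-1+\eps})$;
\item[(b)] $u\sim c|x-e|^\gamma$ and $|Du|\sim|c|\gamma|x-e|^{\gamma-1}$, where $c\ne0$, $\gamma\in\gamma_e+\N_0$ and $\gamma\le t-1$.
\end{enumerate}
If (a) holds at both endpoints, then $u\in X_\eps$.
\end{lemma}

\begin{proof}
1. Suppose that $u\in\Lambda^s_\delta$ with $1<s\le t+\eps$ and $0<\delta\le t-1+\eps$. Lemma \ref{L:start} provides a first such pair. Choose generic $s'>1+\mu$ and $\delta'$ with
\begin{gather*}
\min\{s+\mu/2,\ t+\eps\}\le s'\le\min\{s+\mu,\ t+\eps\},\\
\min\{\delta_e+\eps,\ t-1+\eps\}\le\delta_e'\le\min\{\delta_e+2\eps,\ t-1+\eps\},\qquad e=a,b.
\end{gather*}
We have $p\,Du+qu\in\Lambda^{\min\{s-1,\,\sigma+2\eps\}}_{\delta-1-\mu+2\eps}$ and $f\in Y_\eps$. By \eqref{pair},
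\[
D(kv)\in\Lambda^{s'-1-\mu}_{\delta'-1-\mu}+\cP .
\]
Property \ref{P:sp}(4) and (5) show that $kv$, and then $v$, belongs to $\Lambda^{s'-\mu}_{\delta'-\mu}+\cP$. Lemma \ref{L:abel}(3) now gives
\[
u=u_0+\omega P,\qquad u_0\in\Lambda^{s'}_{\delta'},\quad P\in\cP .
\]

2. Consider an endpoint $e$. If $\omega P=O(d^{\delta'_e})$ there, replace $\delta_e$ by $\delta_e'$.

Otherwise $\omega P\sim c|x-e|^\gamma$, with $c\ne0$, $\gamma\in\gamma_e+\N_0$ and $\gamma<\delta'_e\le t-1+\eps$. Admissibility gives $\gamma\le t-1$. The terms $u_0$ and $Du_0$ are of higher order, so (b) holds at $e$. In this case keep $\delta_e$ unchanged. Note that $\gamma\ge\delta_e$, because $u=O(d^{\delta_e})$.

In both cases $u$ belongs to $\Lambda^{s'}_\delta$ with the updated weight, and we can return to Step 1. After finitely many rounds, $s=t+\eps$, and $\delta_e=t-1+\eps$ at every endpoint where (b) has not occurred. Finally, (a) and (b) exclude each other.
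\end{proof}

\begin{lemma}\label{L:index}
For admissible $\eps$, the operator $L:X_\eps\to Y_\eps$ is Fredholm of index $-N(t)$. Every $u\in X_\eps$ is a true solution of \eqref{prob} with $f=Lu$.
\end{lemma}

\begin{proof}
1. Put $U=X_\eps+\omega\cP$, $Z=\Lambda^{t-1+\eps}_{t-2+\eps}+w\cP$ and $V=\Lambda^{\sigma+1+\eps}_{\sigma+\eps}+\cP$. The operator $L_0=-Dk\cI D$ is the composition
\[
U\xrightarrow{\ D\ }Z\xrightarrow{\ \cI\ }V\xrightarrow{\ k\ }V\xrightarrow{\ -D\ }Y_\eps .
\]
By Lemma \ref{L:abel}, the first map is injective with range of codimension one, and the second is an isomorphism. By Property \ref{P:sp}, the third is an isomorphism, and the fourth is onto with the constants as its kernel. So $L_0:U\to Y_\eps$ has index $0$. Since $V\subset C^1(\Omega)$, the statement about true solutions also follows.

2. The dimension of $U/X_\eps$ is the number of pairs $(e,n)$, $n\in\N_0$, with $\gamma_e+n<t-1+\eps$. By admissibility this inequality means $\gamma_e+n\le t-1$, and there are $N(t)$ such pairs. Hence $L_0:X_\eps\to Y_\eps$ has index $-N(t)$.

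3. The map $u\mapsto p\,Du+qu$ is bounded from $X_\eps$ into $\Lambda^{\sigma+2\eps}_{\sigma-1+3\eps}$, which is compactly embedded in $Y_\eps$. It therefore does not change the index.
\end{proof}

\section{A Hopf lemma}\label{sec:hopf}

\begin{lemma}\label{L:hopf}
Assume \eqref{cond} with $\sigma=0$, and let $k',p,q$ be bounded. Suppose that
\begin{equation}\label{kernel}
(x-y)k'(x)<(1+\mu)k(x)\qquad\text{for all }x,y\in\Omega ,
\end{equation}
and that for every $\lambda\ge0$ the only true solution of $(L+\lambda k)u=0$ is zero. If $u$ is a true solution of \eqref{prob} with $f\in H^*$, $f\ge0$ and $f\not\equiv0$, then $u\ge c\,\omega$ for some $c>0$.
\end{lemma}

\begin{proof}
1. Let $\phi\in X^{1+\mu}$, extended by zero. It belongs to $W^{1,1}(\R)$ and is locally of class $C^{1+\mu+\eps}$ in $\Omega$. Integration by parts gives the Marchaud formulas
\begin{align*}
\cI D\phi(x)&=\int_\R K'(x-y)\big(\phi(y)-\phi(x)\big)dy,\\
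D\cI D\phi(x)&=\int_\R K''(x-y)\big(\phi(y)-\phi(x)-(y-x)D\phi(x)\big)dy .
\end{align*}
At a point $x\in\Omega$ where $D\phi(x)=0$, we therefore have
\begin{equation}\label{crit}
L\phi(x)=-\int_\Omega W(x,y)\big(\phi(y)-\phi(x)\big)dy+h(x)\phi(x),
\end{equation}
where
\[
W(x,y)=\frac{\mu K(x-y)}{(x-y)^2}\big[(1+\mu)k(x)-(x-y)k'(x)\big],\qquad h(x)=q(x)+\int_{\R\setminus\Omega}W(x,y)\,dy .
\]
By \eqref{kernel}, $W>0$ on $\Omega\times\Omega$. Also $h\ge cd^{-1-\mu}-Cd^{-\mu}-C$, so $h$ is bounded below. Fix $\lambda_0>0$ with $h+\lambda_0k>0$. Applying \eqref{crit} at a negative minimum, we obtain
\begin{equation}\label{mp}
\lambda\ge\lambda_0,\quad\phi\in X^{1+\mu},\quad(L+\lambda k)\phi\ge0\quad\Longrightarrow\quad\phi\ge0 .
\end{equation}

2. Take an admissible $\eps$ with $f\in Y_\eps$. Since $N(1+\mu)=0$, Lemma \ref{L:index} shows that $G_\lambda=(L+\lambda k)^{-1}:Y_\eps\to X_\eps$ exists for every $\lambda\ge0$. It depends continuously on $\lambda$, and $u=G_0f$.

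Let $\lambda_1$ be the infimum of those $\lambda\ge0$ such that $G_{\lambda'}$ preserves nonnegativity for all $\lambda'\ge\lambda$. By \eqref{mp} it is finite, and by continuity $G_{\lambda_1}$ preserves nonnegativity. If $\lambda_1>0$, then for $\lambda$ slightly smaller than $\lambda_1$ the operator
\[
G_\lambda=\sum_{n\ge0}(\lambda_1-\lambda)^n(G_{\lambda_1}k)^nG_{\lambda_1}
\]
also preserves nonnegativity, a contradiction. Hence $\lambda_1=0$ and $u\ge0$.

Since $u\not\equiv0$, formula \eqref{crit} would give $f(x)<0$ at an interior zero $x$ of $u$. So $u>0$ in $\Omega$.

3. We construct a barrier. Take generic $\theta\in(0,\mu)$ and $s>2$, and put
\[
\delta=(\gamma_a+\theta,\gamma_b+\theta),\qquad g=x^{\delta_a-\mu}-(1-x)^{\delta_b-\mu}\in\Lambda^{s-\mu}_{\delta-\mu}+\cP .
\]
By Lemma \ref{L:abel}(2), $\cI^{-1}g\in\Lambda^{s-1}_{\delta-1}+w\cP$. Subtract a multiple of $w$ to make the mean zero, and integrate. This gives $z_0\in\Lambda^s_\delta+\omega\cP$ with $\cI Dz_0=g+\text{const}$.

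For large $M$, the function $z=z_0+M\omega$ satisfies
\[
z\in X^{1+\mu},\qquad z\ge\omega,\qquad |Dz|\le Cw,\qquad \cI Dz-g\in\cP .
\]
Since $k',p,q$ and $g$ are bounded,
\[
(L+\lambda_0k)z=-k\,Dg+O(w).
\]
Because $\theta<\mu<\gamma_a,\gamma_b$, the quotient $Dg/w$ tends to $+\infty$ at both endpoints. Hence $(L+\lambda_0k)z\le0$ outside a compact subset of $\Omega$.

4. We have $(L+\lambda_0k)u\ge\lambda_0ku>0$ in $\Omega$. By Step 3, $(L+\lambda_0k)(u-cz)\ge0$ for small $c>0$. Now \eqref{mp} gives $u\ge cz\ge c\,\omega$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose an admissible $\eps$ with $f\in Y_\eps$ and apply Lemma \ref{L:dich}.

1. If (a) holds at both endpoints, then $u\in X^t$. So (iii) holds, and Lemma \ref{L:rep}(1) gives (i), hence (ii).

2. If (b) holds at an endpoint, then (iii) fails. Since $\gamma\le t-1$ is not an integer, $u$ is not the sum of a polynomial and a term $o(d^{\,t-1})$ there. By Lemma \ref{L:rep}(2), (ii) fails, and hence (i) fails.

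3. Alternative (b) requires $\gamma_e\le t-1$, which is impossible when $t<t_*$. The space $X^t$ is invariant under $x\mapsto1-x$, so the mirror image of Lemma \ref{L:rep} gives the statements for right-sided integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
1. Conditions \eqref{cond} for $\sigma$ imply those for $0$, and $N(1+\mu)=0$. By Lemma \ref{L:index} with $\sigma=0$, the injective operator $L:X_\eps\to Y_\eps$ is onto. These spaces $Y_\eps$ exhaust $H^*$, which gives existence. Uniqueness follows from the hypothesis by linearity.

2. Return to the given $\sigma$. Let $F$ be the space of those $f\in H^*_\sigma$ whose solution is representable of order $t$. By Lemma \ref{L:dich} and Theorem \ref{T1}, $F\cap Y_\eps=LX_\eps$ for each admissible $\eps$. By Lemma \ref{L:index}, this subspace is closed and has codimension $N(t)$ in $Y_\eps$.

The images of the spaces $Y_\eps$ in $H^*_\sigma/F$ are thus nested subspaces of dimension $N(t)$ that exhaust $H^*_\sigma/F$. They must all coincide with $H^*_\sigma/F$, which therefore has dimension $N(t)$.

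3. Let $\eps'<\eps$ be admissible. By Property \ref{P:sp}(2), each element of $Y_\eps$ is a limit in $Y_{\eps'}$ of functions in $C^\infty(\Ob)$. By Step 2, $Y_\eps$ maps onto the finite-dimensional space $Y_{\eps'}/LX_{\eps'}$. Hence so does $C^\infty(\Ob)$, and $F\cap C^\infty(\Ob)$ has codimension $N(t)$ in $C^\infty(\Ob)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
1. By Lemma \ref{L:dich} with $\sigma=0$, any true solution with $f\in H^*$ lies in $X^{1+\mu}$. It then satisfies $|Du|\le Cd^{-\nu+\eps}$, so $u\in W_0^{1,r}(\Omega)$ with $r=\min\{2,1/\nu\}$. By the Sobolev embedding, $W^{1,r}(\R)\subset H^{3/2-1/r}(\R)$, and
\[
\tfrac32-\tfrac1r=\min\{1,\tfrac12+\mu\}>\tfrac{1+\mu}2 .
\]
Thus $u\in\widehat H_0^{(1+\mu)/2}(\Omega)$. By Property \ref{P:Li}, the hypothesis of Theorem \ref{T2} is satisfied. So $L$ is a bijection from $X^{1+\mu}$ onto $H^*$, and Lemma \ref{L:rep}(1) gives part (1).

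2. Replacing $q$ by $q+\lambda k$ with $\lambda\ge0$ preserves \eqref{Li}, so Step 1 applies to $L+\lambda k$. Moreover $\tan(\pi\mu/2)=\cot(\pi\nu/2)\le2/(\pi\nu)$, so \eqref{Li} gives $|k'|\le\frac12(1+\mu)k$. This implies \eqref{kernel}, and Lemma \ref{L:hopf} gives $u\ge c\,\omega$.

Since $t_*<2$ and $u$ vanishes at the endpoints, $u\in I_+^{t_*}L^1$ would imply $u=o(d^{\,t_*-1})$ at both endpoints, by Lemma \ref{L:rep}(2). This contradicts the lower bound and proves part (2).

3. Let $t=1+\mu+\sigma$. If $t\ge t_*$, part (2) shows that the representation fails for $f=1$. Let $t<t_*$. Then $\sigma<1$, so $p,q\in C^1(\Ob)$ satisfy the last line of \eqref{cond}. If also $k'\in H^*_\sigma$, Theorem \ref{T1} gives the representation for every $f\in H^*_\sigma$.

4. Conversely, let $t<t_*$, and suppose that the solution is representable of order $t$ for every smooth $f$. For such $f$, Lemma \ref{L:rep}(1) gives $u\in X^t$. By Lemma \ref{L:abel}(2) and \eqref{pair},
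\[
v=\cI Du\in H^*_{\sigma+1}\qquad\text{and}\qquad kv\in H^*_{\sigma+1}.
\]

Fix $x_0\in\Ob$. By Step 1 and Lemma \ref{L:index}, the functional $f\mapsto v(x_0)$ is continuous on each of the spaces $Y_\eps$ that correspond to $\sigma=0$. It is not zero. Indeed, if $\phi\in C_0^\infty(\Omega)$ is nonnegative, nonzero, and supported strictly on one side of $x_0$, then
\[
\cI D\phi(x_0)=\int K'(x_0-y)\phi(y)\,dy\ne0 .
\]
Approximating $L\phi$ by smooth functions, we find a smooth $f$ with $v(x_0)\ne0$.

By compactness, there are finitely many smooth sources whose functions $v_1,\dots,v_n$ have no common zero in $\Ob$. Property \ref{P:sp}(5) and (6) now give
\[
k=\frac{\sum_j(kv_j)v_j}{\sum_jv_j^2}\in H^*_{\sigma+1}.
\]
Thus $k'\in H^*_\sigma$, which proves part (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
1. Let $\cA$ be the linear span of the functions $\chi_e|x-e|^c\log^m|x-e|$, where $c\in\gamma_e+\mu\N_0+\N_0$ and $m\in\N_0$. If $\mu$ is irrational we allow only $m=0$. Modulo $C_0^\infty(\Omega)$, the space $D\cA$ is spanned by the same functions with $c-1$ in place of $c$.

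By Taylor's formula, the spaces $\cA+\Lambda^s_\delta$ and $D\cA+\Lambda^s_\delta$ are preserved by multiplication by functions in $C^\infty(\Ob)$. The second contains $\cA$ and $wC^\infty(\Ob)$.

2. For generic $s>1$ and $\delta>0$, we claim that
\begin{equation}\label{Ainv}
\cA+\cP+\Lambda^s_\delta\subset\cI\big(D\cA+\Lambda^{s-\nu}_{\delta-\nu}\big).
\end{equation}
For $\cP+\Lambda^s_\delta$ this follows from Lemma \ref{L:abel}(2). The function $\chi_ax^c\log^mx$ differs from $x^c\log^mx$ by an element of $C^\infty(\Ob)$, so Lemma \ref{L:log} applies to it. The exponent produced by that lemma is $c-\nu=(c+\mu)-1$, which is one of the exponents in $D\cA$.

If $c=\gamma_a+j\mu+n$, then $c+\gamma_b=1+(j+1)\mu+n$. This is not an integer when $\mu$ is irrational, so no logarithm is created in that case. The terms at $b$ are handled by the reflection $x\mapsto1-x$, which exchanges $\alpha$ with $\beta$ and $\gamma_a$ with $\gamma_b$. This proves \eqref{Ainv}.

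3. Suppose that $u\in\cA+\Lambda^s_\delta$ with generic $s>1$ and $\delta>0$. Lemma \ref{L:start} provides a first such pair. By \eqref{pair},
\[
D(kv)\in D\cA+\cP+\Lambda^{s-1}_{\delta-1},\qquad\text{so}\qquad v\in\cA+\cP+\Lambda^s_\delta .
\]
By \eqref{Ainv} and the injectivity of $\cI$, there is $g\in\cA$ with $D(u-g)\in\Lambda^{s-\nu}_{\delta-\nu}$. Since $u-g$ vanishes at both endpoints, $u\in\cA+\Lambda^{s+\mu}_{\delta+\mu}$.

Repeat this until $s>t$ and $\delta>t-1$. The remainder and the terms with $c>t-1$ then belong to $X^t$, and Lemma \ref{L:rep}(1) completes the proof.
\end{proof}

\subsection{Examples}\label{sec:ex}

We first note that the function $K*D\omega$ is continuous on $\R$, because $D\omega\in L^r$ for some $r>1/\nu$. It is affine on $[0,1]$ by Lemma \ref{L:abel}(1). Outside $[0,1]$ it equals $\int K'(x-y)\omega(y)\,dy$. By monotone convergence, it is positive for $x\le0$ and negative for $x\ge1$. Hence
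\begin{equation}\label{affine}
\cI D\omega=c_1(x_0-x)\quad\text{in }\Omega,\qquad c_1>0,\quad 0<x_0<1 .
\end{equation}

\medskip
1. \emph{The endpoint order needs $0<\alpha<1$.} Let $\alpha=1$, $\beta=0$, $k=1$ and $p=q=0$. The function $u=x^\mu-x^{1+\mu}$ solves $Lu=\Gamma(2+\mu)$. By Lemma \ref{L:rep}(2), it is not in $I_+^{1+\mu}L^1$. The case $\alpha=0$ follows with the reflected function.

\medskip
2. \emph{The growth bounds on $p$ and $q$ are sharp.} Let $k=1$ and $u=(x(1-x))^\gamma$ with generic $\gamma\in(0,\mu)$. By Lemma \ref{L:abel}(2), $g=-D\cI Du$ lies in $\Lambda^s_{\gamma-1-\mu}$ for every $s$. Let $\zeta\in C^\infty(\Ob)$ equal $1$ near the endpoints and $0$ near $1/2$. Take either
\[
p=-\zeta g/Du\in\Lambda^s_{-\mu},\quad q=0,\qquad\text{or}\qquad p=0,\quad q=-\zeta g/u\in\Lambda^s_{-1-\mu}.
\]
In both cases $Lu=(1-\zeta)g\in C_0^\infty(\Omega)$. Yet $u$ is not representable of order $1+\gamma<1+\mu$, by Lemma \ref{L:rep}(2).

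\medskip
3. \emph{Uniqueness fails if the last inequality in \eqref{Li} is deleted.} Take $g\in C_0^\infty(\Omega)$ with $g=1$ near $x_0$ and $\int_0^1g\omega=0$. Define
\[
k=\exp\int_0^x\frac{1-g(y)}{x_0-y}\,dy,\qquad P=-\frac{2c_1}{\omega^2}\int_0^xg\omega,\qquad p=kP,\qquad q=\tfrac12kP'.
\]
These functions are smooth on $\Ob$, and $q/k-\frac12(p/k)'=0$. By \eqref{affine}, $-D(k\cI D\omega)=c_1kg$. On the other hand,
\[
p\,D\omega+q\omega=\frac{k\,D(P\omega^2)}{2\omega}=-c_1kg .
\]
Thus $L\omega=0$, and the uniqueness hypothesis in Theorem \ref{T2} is needed.

\medskip
4. \emph{Theorem \ref{T3}(2) needs a restriction on $k$.} Let $u_1(x)=\omega(2x-\frac12)$, extended by zero outside $[\frac14,\frac34]$. By scaling, $K*Du_1$ is affine with negative slope near a point $x_1\in(\frac14,\frac34)$. It is positive to the left of $x_1$ and negative to the right.

Let $u\in C_0^\infty(\Omega)$ be the convolution of $u_1$ with a nonnegative even mollifier of sufficiently small support. The smooth function $v=\cI Du$ has the same three properties. Hence $k=(x_1-x)/v$ is smooth and positive on $\Ob$, and
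\[
-D(k\cI Du)=1 .
\]
So for this $k$, the source $f=1$ has a solution with compact support, which is representable of every order.

\section{Applications}\label{sec:app}

\subsection{Derivatives at the endpoints}

The following statement is proved in \cite{Li} under \eqref{Li}, for $C^2$ coefficients and $f\in H^*_{1-\mu}$, provided that $\mu>1/2$ or $p=0$. The wish to remove this last restriction was the motivation for the question posed there.

\begin{corollary}\label{C1}
Let $u$ be a true solution of \eqref{prob}.
\begin{enumerate}
\item If \eqref{cond} holds with $\sigma=0$ and $f\in H^*$, then ${_aD_x^\mu}u$ and ${_xD_b^\mu}u$ are absolutely continuous on $\Ob$. They vanish at $a$ and at $b$, respectively.
\item If \eqref{cond} holds with $\sigma=1-\mu$ and $f\in H^*_{1-\mu}$, then at each endpoint either $Du\to0$ or $|Du|\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{T1}, $u=I_+^{1+\mu}J_1=I_-^{1+\mu}J_2$ with $J_1,J_2\in H^*$. Hence ${_aD_x^\mu}u=\int_a^xJ_1$ and ${_xD_b^\mu}u=\int_x^bJ_2$. For (2), apply Lemma \ref{L:dich} with $t=2$. Alternative (a) gives $Du\to0$. In alternative (b) we have $\gamma=\gamma_e<1$, so $|Du|\to\infty$.
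\end{proof}

\subsection{The set of admissible orders}

\begin{corollary}\label{C2}
Under the hypotheses of Theorem \ref{T4}, the orders for which a true solution is representable form an open interval $(0,T)$, where
\[
T\in\{1+\gamma_a+n:n\in\N_0\}\cup\{1+\gamma_b+n:n\in\N_0\}\cup\{\infty\}.
\]
If the homogeneous problem has only the zero solution, then each of these values occurs for some $f\in C^\infty(\Ob)$.
\end{corollary}

\begin{proof}
Theorem \ref{T1} applies for every $\sigma\ge0$. If $u$ vanishes to infinite order at both endpoints, then $T=\infty$. Otherwise, let $\gamma$ be the least exponent for which alternative (b) of Lemma \ref{L:dich} occurs, over both endpoints and all $t$. Then $u$ is representable exactly for $t<1+\gamma$.

The function $N(t)$ jumps at each point $1+\gamma_e+n$. By Theorem \ref{T2}, there is a smooth source whose solution is representable of an order just below this point but not at it. By the first part, $T=1+\gamma_e+n$ for this source. The value $\infty$ occurs for $f=Lu$ with $u\in C_0^\infty(\Omega)$.
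\end{proof}

\begin{thebibliography}{99}

\bibitem{DRSV} S. Dipierro, X. Ros-Oton, J. Serra and E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. 401 (2022); arXiv:2012.04833.

\bibitem{E} V. J. Ervin, \emph{Regularity of the solution to fractional diffusion, advection, reaction equations}, arXiv:1911.03261.

\bibitem{EHR} V. J. Ervin, N. Heuer and J. P. Roop, \emph{Regularity of the solution to 1-D fractional order diffusion equations}, Math. Comp. 87 (2018), 2273--2294.

\bibitem{ER} V. J. Ervin and J. P. Roop, \emph{Variational formulation for the stationary fractional advection dispersion equation}, Numer. Methods Partial Differ. Equ. 22 (2006), 558--576.

\bibitem{Esk} G. I. Eskin, \emph{Boundary Value Problems for Elliptic Pseudodifferential Equations}, American Mathematical Society, Providence, 1981.

\bibitem{Gr} G. Grubb, \emph{The principal transmission condition}, arXiv:2104.05581.

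\bibitem{Grube} F. Grube, \emph{Boundary regularity and Hopf lemma for nondegenerate stable operators}, arXiv:2410.00829.

\bibitem{HZ} Z. Hao and Z. Zhang, \emph{Optimal regularity and error estimates of a spectral Galerkin method for fractional advection-diffusion-reaction equations}, SIAM J. Numer. Anal. 58 (2020), 211--233.

\bibitem{Ku} T. Kukuljan, \emph{The fractional obstacle problem with drift: higher regularity of free boundaries}, arXiv:2011.09343.

\bibitem{Li} Y. Li, \emph{On the skewed fractional diffusion advection reaction equation on the interval}, arXiv:2005.04405.

\bibitem{Li2} Y. Li, \emph{On the decomposition of solutions: from fractional diffusion to fractional Laplacian}, Fract. Calc. Appl. Anal. 24 (2021), doi:10.1515/fca-2021-0066.

\bibitem{LG} Y. Li and V. Ginting, \emph{On the Dirichlet BVP of fractional diffusion advection reaction equation in bounded interval: structure of solution, integral equation and approximation}, J. Comput. Appl. Math. (2023).

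\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev, \emph{Fractional Integrals and Derivatives}, Gordon and Breach, Yverdon, 1993.

\bibitem{WY} H. Wang and D. Yang, \emph{Wellposedness of variable-coefficient conservative fractional elliptic differential equations}, SIAM J. Numer. Anal. 51 (2013), 1088--1107.

\bibitem{ZEW} X. Zheng, V. J. Ervin and H. Wang, \emph{Analysis and Petrov--Galerkin numerical approximation for variable coefficient two-sided fractional diffusion, advection, reaction equations}, arXiv:2203.11705.

\end{thebibliography}

\end{document}
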